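\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pth}[1]{\left(#1\right)}

\title{Colouring unions of clique-free graphs at the first moment threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colouring bounds of Johansson--Molloy type stop a factor $2$ short of the lower bounds given by the first moment method. We close this gap for nearly disjoint unions of graphs with small clique number. If each graph has at most $g$ vertices and clique number at most $r$, and each vertex lies in at most $h\ge 2$ of them, then the largest possible chromatic number of the union is $\pth{\frac12+o(1)}\frac{hg\ln r}{\ln g}$, provided that $\frac{\ln g}{h\ln r}$ tends to infinity more slowly than any power of $r$. The constant $\frac12$ is that of the first moment method, whereas for $h=1$ the greedy constant $1$ cannot be improved in general. The proof is a nibble in which the graphs start at different times, so that every vertex comes early in some of them and late in others. The gap for triangle-free graphs remains open.
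\end{abstract}

\maketitle

\section{Introduction}

A \emph{system} is a finite family of graphs, called its \emph{pieces}. We use the same letter $S$ for a piece and for its vertex set. In a \emph{$(g,h,r)$-system}, every piece has at most $g$ vertices and clique number at most $r$, and no vertex lies in more than $h$ pieces. The union of such a system has maximum degree less than $hg$. The \emph{overlap} of a system is the largest number of vertices shared by two pieces, and the system is \emph{nearly disjoint} if its overlap is at most $1$.

Johansson \cite{Joh96} proved that triangle-free graphs of maximum degree $\Delta$ have chromatic number $O(\Delta/\ln\Delta)$. Molloy \cite{Mol19} obtained the leading constant $1$, which matches Shearer's bound \cite{She83} for independent sets. Hurley and Pirot \cite{HuPi21} extended this to $(1+o(1))\Delta/\ln\frac{\Delta}{d+1}$ when neighbourhoods have average degree at most $d$. The constant $1$ also holds when a fixed $3$-colourable subgraph is forbidden \cite{DTY26}. For a fixed bound $r$ on the clique number, the bound $O_r(\Delta/\ln\Delta)$ conjectured by Alon, Krivelevich, and Sudakov \cite{AKS99} was recently proved by OpenAI \cite{OAI26}. The best dependence on $r$ that we have found in the literature is linear, and it concerns the fractional chromatic number \cite{DDMNS26}.

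None of these bounds is known to be asymptotically sharp. For triangle-free graphs the best lower bound, $(\frac12-o(1))\Delta/\ln\Delta$, comes from a first moment computation in random regular graphs \cite{Bol81}. The factor $2$ has a simple origin. A greedy procedure must be able to add its last vertex, and that vertex has to avoid all the others. The first moment counts each conflict once, so it charges each vertex only half as much. Hurley and Pirot \cite{HuPi21} point out the connection between this gap and the Ramsey numbers $R(3,t)$, and Rahman and Vir\'ag \cite{RaVi17} showed that local algorithms cannot cross it in random regular graphs. Sharp bounds are known for the fractional chromatic number of degenerate graphs of large girth \cite{ADN26}, where the greedy bound is the correct one.

We show that for nearly disjoint systems the first moment gives the correct answer. Colouring such systems is a classical problem, going back to the Erd\H{o}s--Faber--Lov\'asz conjecture. For fixed $h$, Pippenger and Spencer \cite{PiSp89} showed that $(1+o(1))g$ colours suffice, and Kahn \cite{Kah96} did the same for list colouring. Kelly, K\"uhn, and Osthus \cite{KKO21} replaced $g$ with the maximum degree of the pieces. Our main theorem determines what is gained when the pieces have small clique number.

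\begin{thm}\label{thm:main}
For every $\eps>0$ there exists $\delta>0$ such that the following holds. Let $g,h,r\ge2$ be integers such that $\mu\coloneqq\frac{2\ln g}{h\ln r}$ satisfies $1/\delta\le\mu\le r^{\delta}$.
\begin{enumerate}[\rm(i)]
\item If $G$ is the union of a $(g,h,r)$-system of overlap at most $g^\delta$, then
\[\chi(G)\le\pth{\frac12+\eps}\frac{hg\ln r}{\ln g}.\]
\item There is a nearly disjoint $(g,h,r)$-system whose union $G$ has clique number at most $r$ and satisfies
\[\chi(G)\ge\frac{|V(G)|}{\alpha(G)}\ge\pth{\frac12-\eps}\frac{hg\ln r}{\ln g}.\]
\end{enumerate}
\end{thm}

In terms of the degree bound $\Delta\coloneqq hg$, the extremal value is $(\frac12+o(1))\Delta\ln r/\ln\Delta$. The theorem covers every sufficiently large fixed $r$, with $g\to\infty$ and $h$ of order $\ln g$. It also covers every fixed $h\ge2$ when $(\ln g)^{\omega(1)}\le r\le g^{o(1)}$. To our knowledge, it is the first bound of this type that attains the first moment constant for all members of a class in which the greedy constant is twice as large.

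The hypothesis $h\ge2$ is necessary. When $h=1$, the Erd\H{o}s--Szekeres bound \cite{ErSz35} gives $\chi(G)\le(1+o(1))g\ln r/\ln g$ for $r=g^{o(1)}$. On the other hand, the recent lower bounds on off-diagonal Ramsey numbers \cite{Bra26} provide, for each fixed $a$, graphs on $r^{a-o(1)}$ vertices with clique number at most $r$ and independence number at most $a$. Letting $a$ grow slowly shows that the constant $1$ cannot be lowered. So the gap closes at its greedy end for $h=1$, and at its first moment end for every $h\ge2$. In particular, two pieces at each vertex need asymptotically no more colours than the Erd\H{o}s--Szekeres bound for one. This can be stated as a relative of Vizing's theorem.

\begin{corollary}\label{cor:edge}
Let $H$ be a simple graph of maximum degree at most $g$. Declare some pairs of adjacent edges incompatible, so that no $r+1$ edges at a common vertex are pairwise incompatible. If $(\ln g)^{\omega(1)}\le r\le g^{o(1)}$, then the edges of $H$ can be coloured with $(1+o(1))g\ln r/\ln g$ colours so that incompatible edges receive distinct colours.
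\end{corollary}

\begin{proof}
The incompatibility graphs at the vertices of $H$ form a nearly disjoint $(g,2,r)$-system on $E(H)$. Here $\mu=\ln g/\ln r$ tends to infinity and is $r^{o(1)}$, so Theorem~\ref{thm:main} applies.
\end{proof}

Theorem~\ref{thm:main} falls short of the most ambitious goal. It does not improve the bounds for triangle-free graphs, and it does not apply to all graphs of clique number $r$. We return to both points in Section~\ref{sec:discussion}.

\medskip

We prove the upper bound in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. The main new ingredient is a nibble with staggered starting times, which is reminiscent of spatial coupling in coding theory \cite{KRU11}. The use of vertex weights that evolve as martingales goes back to Johansson \cite{Joh96}. To pass from a random independent set to a colouring we use the degree reduction in \cite{DTY26}, where it is credited to Bowen, M\'ath\'e, and Pikhurko.

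\section{Proof of the upper bound}\label{sec:upper}

We need two lemmas. The first one describes how a piece reweights its vertices once one of them has been chosen. The symbol $*$ stands for choosing nothing.

\begin{lemma}\label{lem:kernel}
Let $S$ be a graph with clique number at most $r$, let $0<\eps<1$ and $K\ge1/\eps$, and let $\nu\colon S\to[0,\infty)$ have total mass $m\le1-\eps$. There is a function $\kappa\colon(S\cup\{*\})\times S\to[0,K]$ such that
\begin{enumerate}[\rm(i)]
\item $\kappa(x,y)=0$ whenever $xy$ is an edge;
\item for each $y\in S$, the number $\rho(y)\coloneqq\sum_{x\in S}\nu(x)\kappa(x,y)$ satisfies $\rho(y)\le m$ and $\rho(y)+(1-m)\kappa(*,y)=1$;
\item $\sum_{y\in S}\nu(y)\kappa(x,y)\le m+\frac{r}{\eps K}$ for each $x\in S\cup\{*\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the symmetric functions $\kappa\colon S\times S\to[0,K]$ that vanish on edges and satisfy $\rho\le m$ everywhere, choose one that maximises $\sum_y\nu(y)\rho(y)$. Let $U\coloneqq\{y:\nu(y)>0,\ \rho(y)<m\}$. By maximality, $\kappa(x,y)=K$ whenever $x,y\in U$ are equal or non-adjacent. The Motzkin--Straus inequality \cite{MoSt65} states that the sum of $\nu(x)\nu(y)$ over these ordered pairs is at least $\nu(U)^2/r$. Hence
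\[\frac{K\nu(U)^2}{r}\le\sum_{y\in U}\nu(y)\rho(y)\le\nu(U),\]
and so $\nu(U)\le r/K$.

Set $\kappa(*,y)\coloneqq(1-\rho(y))/(1-m)$. This is at most $1/\eps$, and it equals $1$ on the support of $\nu$ outside $U$. We obtain (i), (ii), and the case $x=*$ of (iii). For $x\in S$, the sum in (iii) equals $\rho(x)$ by symmetry.
\end{proof}

The second lemma is a Chernoff bound for read-$d$ families; compare \cite{GLSS15}.

\begin{lemma}\label{lem:read}
Let $F_1,\dots,F_n$ be $[0,b]$-valued functions of independent random variables, where each variable is an argument of at most $d$ of the functions. If $A\coloneqq\sum_iF_i$ has mean at most $3$ and $0<x\le1$, then
\[\pr{|A-\esp{A}|\ge x}\le2\exp\pth{-\frac{x^2}{12db}}.\]
\end{lemma}

\begin{proof}
Finner's generalisation of H\"older's inequality \cite{Fin92} gives $\esp{e^{\theta A}}\le\prod_i\esp{e^{d\theta F_i}}^{1/d}$. If $|\theta|db\le1$, then $e^{d\theta F_i}\le1+d\theta F_i+d^2\theta^2bF_i$, and therefore $\esp{e^{\theta(A-\esp A)}}\le e^{3db\theta^2}$. Apply Markov's inequality with $\theta=\pm x/(6db)$.
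\end{proof}

From now on, distances are measured in the graph that joins two vertices when they share a piece. The core of the proof is the following statement, in which $g$ need not be an integer.

\begin{prop}\label{prop:sample}
Fix $0<\eps<1/20$, and let $g$ be sufficiently large. Let $h,r\ge2$ and $s\ge 1$ be integers, and let $k$ be an odd positive integer. Set
\[N\coloneqq\lceil k/\eps\rceil,\qquad B\coloneqq N+k-1,\qquad K\coloneqq rk/\eps^2,\qquad\gamma\coloneqq\eps/100,\]
and suppose that
\begin{equation}\label{eq:hyp}
(B/\eps)^hK^{h(k-1)/2}\le g^{1-\eps}\qquad\text{and}\qquad\max\left\{s,\,K^h,\,e^{75hN/\eps}\right\}\le g^\gamma.
\end{equation}
Then the union of any $(g,h,r)$-system of overlap at most $s$ has a random independent set $I$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $\pr{y\in I}\ge(1-4\eps)k/g$ for every vertex $y$.
\item $|I\cap S|\le k$ for every piece $S$.
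\item The set $I$ is a function of independent variables attached to the vertices and pieces. Whether $y\in I$ depends only on the variables of the vertices within distance $g^{4\gamma}$ of $y$, and of the pieces containing these vertices.
\end{enumerate}
\end{prop}

Here is an outline of the random procedure. Time is divided into $N$ phases.
\begin{enumerate}[(1)]
\item Each piece picks a random starting phase. It then spends $k$ consecutive phases on $k$ \emph{slots}, numbered from $0$ to $k-1$.
\item A slot receives at most one vertex, after which the piece is reweighted by Lemma~\ref{lem:kernel}. By slot $j$, weights have grown by a factor at most $K^j$.
\item A vertex can be chosen only when the current slot numbers of its $h$ pieces add up to $h(k-1)/2$.
\item In that case it is chosen with probability proportional to the product of its $h$ weights.
\end{enumerate}
Step (3) is responsible for the exponent $h(k-1)/2$ in \eqref{eq:hyp}, in place of $h(k-1)$. We shall show that each piece nevertheless behaves almost as if it were filling its slots alone.

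\begin{proof}[Proof of Proposition~\ref{prop:sample}]
After adding one-vertex pieces, we may assume that every vertex lies in exactly $h$ pieces. Set
\[R\coloneqq\lceil g^{3\gamma}\rceil,\qquad T\coloneqq NR,\qquad\lambda\coloneqq\frac1{\eps R},\qquad\zeta\coloneqq g^{-\eps},\qquad\nu_0\coloneqq\frac{1-2\eps}{g}.\]
By \eqref{eq:hyp} we have $h,N\le\ln g$. Hence, for large $g$,
\begin{equation}\label{eq:small}
T\le g^{4\gamma},\qquad h\lambda=o(1),\qquad 4h^2sK^h\zeta\le\lambda^2.
\end{equation}
There are $T$ rounds. Round $t=pR+u$, where $0\le p<N$ and $0\le u<R$, belongs to phase $p$.

\medskip\noindent\emph{A piece on its own.}
For each piece $S$ and each weight function $\nu$ on $S$ of mass at most $1-\eps$, fix a function $\kappa=\kappa_\nu$ as in Lemma~\ref{lem:kernel}. An \emph{update} replaces $\nu(y)$ with $\nu(y)\kappa(X,y)$ for all $y\in S$, where $X\in S\cup\{*\}$. Say that $\nu$ is \emph{$j$-reachable} if it arises from the constant function $\nu_0$ by at most $j$ updates. Each update adds at most $r/(\eps K)=\eps/k$ to the mass. So for $j\le k$, a $j$-reachable function has mass at most $1-\eps$ and values at most $K^j\nu_0$. There are at most $(g+2)^j$ such functions on $S$.

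The \emph{solo run} of $S$ starts with $\nu\equiv\nu_0$ and a uniform random integer $b_S$ with $-(k-1)\le b_S\le N-1$; there are $B$ choices. In phase $p$ the piece works on slot $j=p-b_S$ if $0\le j<k$, and it does nothing otherwise. Slots that would fall before phase $0$ are skipped. A slot is \emph{open} at the start of its phase. If it is still open at the start of round $t=pR+u$, and the current weight function $\nu$ has mass $m$, then the \emph{outcome} of this round is $x\in S$ with probability
\[a(x)\coloneqq\frac{\nu(x)}{R-um},\]
and it is $\varnothing$ with the remaining probability. An outcome $x\in S$ closes the slot. When no slot is open, the outcome is $\varnothing$. At the end of the phase, $\nu$ is updated with $X$ equal to the vertex that closed the slot, or with $X=*$ if there is none.

Note that $1/(R-um)\le\lambda$, so $\sum_xa(x)\le\lambda$. Given $\nu$, the slot is open at the start of round $pR+u$ with probability $1-um/R$. Therefore $\pr{X=x}=\nu(x)$ and $\pr{X=*}=1-m$. By Lemma~\ref{lem:kernel}(ii), an update preserves each $\nu(y)$ in expectation.

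For $y\in S$, a round $\tau=pR+u$ and $0\le j<k$, define
\[Z_S(y,\tau,j)\coloneqq B\cdot\frac{\nu(y)}{\nu_0}\cdot\frac{R}{R-um}\]
if $S$ is working on slot $j$ and this slot is open at the start of round $\tau$, with $\nu$ and $m$ taken at that time. Otherwise set $Z_S(y,\tau,j)\coloneqq0$. In the solo run, the observations above give
\begin{equation}\label{eq:Z}
\esp{Z_S(y,\tau,j)}=1\qquad\text{and}\qquad 0\le Z_S(y,\tau,j)\le BK^j/\eps.
\end{equation}
The \emph{history} of $S$ at time $t$ consists of $b_S$ and the outcomes of the rounds before $t$. For $0\le t\le\tau$, let $M_S^t(y,\tau,j)$ be the expectation of $Z_S(y,\tau,j)$ in the solo run, given the history at time $t$. We regard it as a function of that history. It obeys the bounds in \eqref{eq:Z}, and $M_S^\tau=Z_S$.

\begin{claim}\label{cl:f}
Fix a history at time $t<\tau$ with $M_S^t(y,\tau,j)>0$. Write $M_S^{t+1}=f(o)M_S^t$, where $o$ is the outcome of round $t$. If no slot is open, then $f=1$. Otherwise, $f(\varnothing)\le2$, and there exists $\theta\in[0,1]$ such that $f(x)=\theta\kappa(x,y)$ for all $x\in S$ with $a(x)>0$.
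\end{claim}

\begin{proof}
If no slot is open, the outcome is deterministic. Suppose that a slot is open. Since $f$ has mean $1$, we have $f(\varnothing)\le1/(1-\lambda)\le2$. If $\tau$ belongs to the current phase, then closing the slot forces $Z_S=0$, so we may take $\theta=0$. If $\tau$ belongs to a later phase, then $M_S^t=B(\nu(y)/\nu_0)\,\esp{\kappa(X,y)\mid\text{history}}$. Writing $t=pR+u$, the last expectation is
\[\frac{(1-u/R)\rho(y)+1-\rho(y)}{1-um/R}=\frac{R-u\rho(y)}{R-um}\ge1.\]
After the outcome $x$ it becomes $\kappa(x,y)$, which proves the claim.
\end{proof}

\noindent\emph{All pieces together.}
There are permutations $\pi_1,\dots,\pi_h$ of $\{0,\dots,k-1\}$ such that
\begin{equation}\label{eq:balance}
\pi_1(i)+\dots+\pi_h(i)=h(k-1)/2\qquad\text{for every }i.
\end{equation}
Indeed, we can use the pair $i,\ k-1-i$ repeatedly. When $h$ is odd we also need one triple. With $k=2c+1$, take $(i,\,i+c,\,2c-2i)$ for $i\le c$, and $(i,\,i-c-1,\,4c+1-2i)$ for $i>c$. For each vertex $y$, number its pieces $S_1,\dots,S_h$, and set $j_i(y,S_l)\coloneqq\pi_l(i)$.

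Choose the integers $b_S$ independently. In round $t$, each vertex $y$ that has not fired before \emph{fires} independently with probability
\[w_t(y)\coloneqq\frac{\nu_0}{BR}\sum_{i=0}^{k-1}\prod_{S\ni y}Z_S\big(y,t,j_i(y,S)\big).\]
We set $w_t(y)\coloneqq0$ if $y$ has already fired. A piece works on one slot at a time, so at most one term of the sum is non-zero. By \eqref{eq:hyp}, \eqref{eq:Z} and \eqref{eq:balance}, we have $w_t(y)\le\zeta$.

The outcome of a piece $S$ is $x$ if $x$ is the only vertex of $S$ that fires in this round, and it is $\varnothing$ otherwise. Slots are closed and weights are updated as in the solo run. A vertex $x\in S$ can fire only if $S$ has an open slot and $a(x)>0$. So every history that occurs has positive probability in the solo run, and the functions $M_S^t$ are defined on it.

Let $I$ be the set of vertices $y$ that fire in a round in which no other vertex at distance $1$ from $y$ fires. Such a vertex closes a slot in each of its pieces, which gives (b). By Lemma~\ref{lem:kernel}(i), its neighbours can never fire afterwards, so $I$ is independent.

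We realise the firings by independent uniform variables, one for each vertex and round. By induction, whether $y$ fires in round $t$ depends only on the vertices within distance $t$ of $y$ and on their pieces. This gives (c). It also shows that $\pr{y\in I}$ is unchanged if we delete all vertices at distance more than $T+1$ from $y$. So in proving (a) we may assume that there are at most $(hg)^{T+2}$ vertices.

\medskip\noindent\emph{The quantities that we track.}
Given a vertex $y$, a round $\tau$, an index $i$, and a set $\mathcal A$ of pieces containing $y$, the associated \emph{product} is the sequence
\[Y^t\coloneqq\mathbf 1[y\text{ has not fired before round }t]\prod_{S\in\mathcal A}M_S^t\big(y,\tau,j_i(y,S)\big),\qquad0\le t\le\tau.\]
The integers $b_S$ are independent, so $\esp{Y^0}=1$.

A \emph{test} consists of a piece $S$, a round $\tau$, a slot number $j$, a $j$-reachable function $\nu$ on $S$, and a function $\psi$ which is either the constant $1$ or $\kappa_\nu(\cdot,z)$ for some $z\in S$. For $y\in S$, let $Y_y^t$ be the product in which $i$ is determined by $j_i(y,S)=j$, and $\mathcal A$ consists of the pieces other than $S$ that contain $y$. Set
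\[A^t\coloneqq\sum_{y\in S}\nu(y)\psi(y)Y_y^t\qquad\text{and}\qquad\bar A\coloneqq\sum_{y\in S}\nu(y)\psi(y)\le1.\]
By \eqref{eq:hyp}, \eqref{eq:Z} and \eqref{eq:balance}, every term of $A^t$ is at most
\begin{equation}\label{eq:term}
K^j\nu_0\cdot K\cdot(B/\eps)^{h-1}K^{h(k-1)/2-j}\le K\zeta.
\end{equation}

Let $\xi_t\coloneqq\lambda(1+75h\lambda)^t$. For $t\le T$ we have
\[\lambda\le\xi_t\le\lambda e^{75hN/\eps}\le\lambda g^\gamma=o(1).\]
Say that time $t$ is \emph{good} if $|A^t-\bar A|\le\xi_t$ for every test with $\tau\ge t$. This event is determined by the past $\mathcal F_t$, that is, by everything that happens before round $t$.

Suppose that $S$ has an open slot $j$ at time $t=pR+u$, with weight function $\nu$. For the tests with parameters $S,\tau=t,j,\nu$, the definition of $w_t$ gives $w_t(x)=a(x)Y_x^t$ for every $x\in S$. So if $t$ is good, and $\psi$ is $1$ or $\kappa_\nu(\cdot,z)$, then
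\begin{equation}\label{eq:close}
\Big|\sum_{x\in S}\big(w_t(x)-a(x)\big)\psi(x)\Big|\le\lambda\xi_t\qquad\text{and}\qquad\sum_{x\in S}w_t(x)\psi(x)\le2\lambda.
\end{equation}

\begin{claim}\label{cl:drift}
If $t$ is good, then every product with $\tau>t$ satisfies
\[\left|\esp{Y^{t+1}\mid\mathcal F_t}-Y^t\right|\le\beta_tY^t,\qquad\text{where }\beta_t\coloneqq37h\lambda\xi_t.\]
\end{claim}

\begin{proof}
We condition on $\mathcal F_t$. If $Y^t=0$ then $Y^{t+1}=0$, so assume that $Y^t>0$. For $S\in\mathcal A$, let $f_S$ be the multiplier from Claim~\ref{cl:f}. Let $D$ be the set of vertices that lie in at least two of the pieces containing $y$. Then $y\in D$ and $|D|\le h^2s$. Let $\mathcal E$ be the event that no vertex of $D$ fires in round $t$; it fails with probability at most $h^2s\zeta$. Given $\mathcal E$, the outcomes $o_S$ of the pieces $S\in\mathcal A$ are independent, and $Y^{t+1}=Y^t\prod_Sf_S(o_S)$.

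Consider $S\in\mathcal A$ with an open slot, and let $P(x)\coloneqq\pr{o_S=x\mid\mathcal E}$. Then $P(x)=0$ for $x\in S\cap D$. For $x\in S\setminus D$, \eqref{eq:close} gives $(1-2\lambda)w_t(x)\le P(x)\le w_t(x)$. So if $\psi$ is $1$ or $\kappa(\cdot,y)$, then by \eqref{eq:small} and \eqref{eq:close},
\[\Big|\sum_{x\in S}\big(P(x)-a(x)\big)\psi(x)\Big|\le\lambda\xi_t+4\lambda^2+h^2sK\zeta\le6\lambda\xi_t.\]
Since $f_S$ has mean $1$ in the solo run, Claim~\ref{cl:f} yields
\[\big|\esp{f_S(o_S)\mid\mathcal E}-1\big|=\Big|\sum_{x\in S}\big(P(x)-a(x)\big)\big(\theta\kappa(x,y)-f_S(\varnothing)\big)\Big|\le18\lambda\xi_t.\]
For a piece with no open slot, the left side is zero. Multiplying over $\mathcal A$, we see that $\esp{Y^{t+1}/Y^t\mid\mathcal E}$ is within $36h\lambda\xi_t\le1$ of $1$. When $\mathcal E$ fails, we still have $Y^{t+1}/Y^t\le K^h$. This contributes a further error of at most $(2+K^h)h^2s\zeta\le\lambda^2$.
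\end{proof}

\begin{claim}\label{cl:good}
With probability at least $1-g^{-2}$, all times $0,\dots,T-1$ are good.
\end{claim}

\begin{proof}
Suppose that $t$ is good, fix a test with $\tau>t$, and condition on $\mathcal F_t$. Since $A^t\le2$, Claim~\ref{cl:drift} shows that the mean of $A^{t+1}$ is within $2\beta_t$ of $A^t$. The term of $A^{t+1}$ indexed by $y$ depends only on the firings, in round $t$, in the pieces other than $S$ that contain $y$. A vertex lies in $h$ pieces, and each of them other than $S$ meets $S$ in at most $s$ vertices. So each firing affects at most $hs$ terms. By \eqref{eq:term} and Lemma~\ref{lem:read}, the probability that $A^{t+1}$ deviates from its mean by more than $\lambda^2$ is at most
\[2\exp\pth{-\frac{\lambda^4}{12hsK\zeta}}\le\exp\big(-g^{\eps/2}\big).\]
Otherwise we have
\[|A^{t+1}-\bar A|\le\xi_t+2\beta_t+\lambda^2\le(1+75h\lambda)\xi_t=\xi_{t+1}.\]

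The same probability bound applies at time $0$. Indeed, $A^0$ has mean $\bar A$, each variable $b_{S'}$ affects at most $s$ of its terms, and $\lambda^2\le\xi_0$.

The number of pairs formed by a test and a time is at most
\[h(hg)^{T+2}\cdot T^2k(g+2)^{k+1}\le\exp\big(g^{5\gamma}\big).\]
A union bound over the first time that is not good completes the proof.
\end{proof}

\noindent\emph{The probability of being chosen.}
Let $\mathcal G_t$ be the event that the times $0,\dots,t$ are all good. Consider a product in which $\mathcal A$ consists of all the pieces containing $y$. By \eqref{eq:hyp} it never exceeds $g$, so Claim~\ref{cl:drift} gives
\[\esp{Y^{t+1}\mathbf 1_{\mathcal G_{t+1}}}\ge(1-\beta_t)\esp{Y^t\mathbf 1_{\mathcal G_t}}-g\,\pr{\mathcal G_t\setminus\mathcal G_{t+1}}.\]
As $\beta_t\le\xi_{t+1}-\xi_t$, it follows from Claim~\ref{cl:good} that $\esp{Y^\tau\mathbf 1_{\mathcal G_\tau}}\ge1-\xi_T-1/g=1-o(1)$. Summing over the $k$ indices $i$, we obtain
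\[\esp{w_\tau(y)\mathbf 1_{\mathcal G_\tau}}\ge(1-o(1))\frac{k\nu_0}{BR}\qquad\text{for every round }\tau.\]
At a good time, \eqref{eq:close} shows that the probability that some vertex at distance $1$ from $y$ fires is at most $2h\lambda=o(1)$. Moreover, $y$ fires at most once. Summing over the $NR$ rounds and using $N/B\ge1-\eps$, we get
\[\pr{y\in I}\ge(1-o(1))\,k\nu_0\frac NB\ge(1-4\eps)\frac kg.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $0<\eps<1/20$. It suffices to prove that $\chi(G)\le(1+O(\eps))g/\mu$. Terms $o(1)$ now refer to $\delta\to0$. The hypotheses imply that $\mu$, $r$ and $g$ tend to infinity, and that
\begin{equation}\label{eq:regime}
\ln\mu=o(\ln r),\qquad h\ln r=o(\ln g),\qquad h\mu=o(\ln g).
\end{equation}

Let $k$ be the largest odd integer not exceeding $(1-3\eps)\mu$, and let $s\coloneqq\lfloor g^\delta\rfloor$. By \eqref{eq:regime}, we have $\ln K=(1+o(1))\ln r$ and
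\[(B/\eps)^hK^{h(k-1)/2}\le g^{1-3\eps+o(1)},\qquad\max\left\{s,\,K^h,\,e^{75hN/\eps}\right\}=g^{o(1)}.\]
So Proposition~\ref{prop:sample} applies with any $g'\in[g/\ln g,\,g]$ in place of $g$.

Let $g_j\coloneqq(1-\eps+6\eps^2)^jg$, and let $J$ be the least integer with $g_J\le\eps g/(hk)$. Then $g_j\ge g/\ln g$ for $j<J$, and $J=O_\eps(\ln\ln g)$. We colour $G$ in stages, so that after $j$ stages every piece has at most $g_j$ uncoloured vertices.

Suppose that this holds for some $j<J$. Apply Proposition~\ref{prop:sample} to the system induced on the uncoloured vertices, and take $q\coloneqq\lceil\eps g_j/k\rceil$ independent samples of $I$. We use a new colour for each sample, and a vertex lying in several samples takes any one of their colours. By (a), a given vertex remains uncoloured with probability at most $e^{-\eps(1-4\eps)}\le1-\eps+5\eps^2$. By (b), changing one sample changes the number of uncoloured vertices in a piece $S$ by at most $k$. McDiarmid's bounded differences inequality therefore gives
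\[\pr{S\text{ has more than }g_{j+1}\text{ uncoloured vertices}}\le\exp\pth{-\frac{2\eps^4g_j^2}{qk^2}}\le\exp\pth{-\frac{\eps^3g_j}{k}}.\]
By (c), each of these events is mutually independent of all but at most $\exp(g_j^{5\gamma})$ of the others. By the Lov\'asz Local Lemma, they can all be avoided.

After $J$ stages the uncoloured graph has maximum degree at most $hg_J\le\eps g/k$, and we colour it greedily. The total number of colours is at most
\[\sum_{j<J}\pth{\frac{\eps g_j}{k}+1}+\frac{\eps g}{k}+1\le\pth{\frac1{1-6\eps}+\eps+o(1)}\frac gk=(1+O(\eps))\frac g\mu.\qedhere\]
\end{proof}

\section{A matching lower bound}\label{sec:lower}

Placing random blow-ups on the lines of a geometry is a standard device in Ramsey theory; see for instance \cite{DuRo11,MaVe24}. We use the lines of a grid, and we blow up a very dense random graph.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
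Fix $0<\eps<1/20$. As before, terms $o(1)$ refer to $\delta\to0$, so that \eqref{eq:regime} holds. Set
\[a\coloneqq(1+4\eps)\mu,\qquad\ell\coloneqq(1-\eps)\ln r,\qquad n_0\coloneqq\lceil e^{a\ell}\rceil.\]
Let $F$ be a random graph on $n_0$ vertices in which each pair is a non-edge independently with probability $e^{-\ell}$. Since $\ln n_0=r^{o(1)}$, the expected number of copies of $K_{r+1}$ is at most $(n_0e^{-r^\eps/2})^{r+1}<1/2$. By Markov's inequality, with probability at least $2/3$ the number of independent sets of size $i$ is at most
\[(4n_0)^ie^{-\ell\binom i2}\qquad\text{for every }i\ge1.\]
Fix a $K_{r+1}$-free graph $F$ with this property. The displayed quantity is less than $1$ when $i>3a$, so $\alpha(F)\le3a$.

Let $P_j$ be the probability that $j$ vertices of $F$, drawn uniformly and independently, span no edge. For $j\ge1$, we sum over the number $i$ of distinct vertices drawn and obtain
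\[P_j\le\sum_{1\le i\le\min\{j,3a\}}(4n_0)^ie^{-\ell\binom i2}\pth{\frac{3a}{n_0}}^j.\]
For $i\le j$ we have $n_0^{i-j}\le e^{-a\ell(j-i)}$ and $\binom i2\ge ai-a^2/2-j/2$. The sum has at most $2^j$ terms, so
\begin{equation}\label{eq:Pj}
P_j\le(24a)^j\exp\pth{-\ell\pth{\big(a-\tfrac12\big)j-\tfrac{a^2}2}}.
\end{equation}
This also holds for $j=0$.

Let $V\coloneqq\{1,\dots,g\}^h$ and $n\coloneqq g^h$. The pieces are the $hn/g$ axis-parallel lines. For each line $S$ and each $y\in S$, choose $c_S(y)\in V(F)$ uniformly and independently. Join $y,y'\in S$ when $c_S(y)c_S(y')$ is an edge of $F$. This is a nearly disjoint $(g,h,r)$-system. Every clique of its union $G$ lies in a line, so $G$ has clique number at most $r$.

Let $t\coloneqq\lceil an/g\rceil$, and fix a set $I\subseteq V$ of size $t$. Since $\sum_S|I\cap S|=ht$, it follows from \eqref{eq:Pj} that
\[\pr{I\text{ is independent}}\le(24a)^{ht}\exp\pth{-\ell\pth{\big(a-\tfrac12\big)ht-\frac{a^2hn}{2g}}}\le\pth{24a\,e^{-\ell(a-1)/2}}^{ht}.\]
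There are at most $(en/t)^t\le g^t$ choices for $I$. Moreover, $h\ln(24a)=o(\ln g)$ and
\[\frac{h\ell(a-1)}2=\big((1-\eps)(1+4\eps)-o(1)\big)\ln g\ge(1+\eps)\ln g.\]
So the expected number of independent sets of size $t$ is less than $1$. For some outcome we therefore have $\alpha(G)<an/g$, and then $n/\alpha(G)>g/((1+4\eps)\mu)$. As $\eps$ was arbitrary, the result follows.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Why the barrier can be crossed}
A colour class uses about $k$ vertices of each piece, and avoiding one of them costs a factor of about $r$ in probability. If all pieces are filled in step, then the last vertices pay this price $h(k-1)$ times, and the procedure stops when $r^{h(k-1)}$ reaches $g$. Staggering lets a vertex be late in one piece provided that it is early in another. Every vertex then pays the average price, which is the one that the first moment method sees. Finding vertices whose pieces are at prescribed stages costs only $k^{O(h)}$, up to factors depending on $\eps$. This is negligible because each conflict is expensive.

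In a triangle-free graph each conflict is cheap, and there is no such separation of scales. In fact our independent set is produced by a local rule, so by \cite{RaVi17} no procedure of this kind can improve Molloy's constant.

\subsection{Graphs without a decomposition}
Theorem~\ref{thm:main} suggests that for large fixed $r$, every graph of maximum degree $\Delta$ and clique number at most $r$ satisfies
\[\chi(G)\le\pth{\frac12+o_r(1)}\frac{\Delta\ln r}{\ln\Delta}\qquad\text{as }\Delta\to\infty.\]
By part (ii) this would be best possible. We have not proved it. Our argument needs the pieces to be given in advance and to have small overlap, and it treats all pairs in a piece as potential edges. The vertex splitting of \cite{OAI26b} confines a fixed proportion of the triangles of a suitably weighted clique-free graph to neighbourhoods of bounded weight, and it may be a first step towards removing these restrictions. The example with $h=1$ shows that the displayed bound cannot hold for all $r=\Delta^{o(1)}$. It would be interesting to know how fast $r$ may grow before the constant changes from $\frac12$ to $1$.

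\end{document}
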